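\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\db}{\bar\partial}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large D-brane Stability and the Loop Corrected\\[4pt]
Hermitian-Yang-Mills Equation to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3in}

\begin{center}
\textbf{Abstract}
\end{center}
\begin{quotation}
\noindent String theory adds to the Hermitian-Yang-Mills equation an
infinite series of high derivative terms, most of them unknown. We prove a
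Donaldson-Uhlenbeck-Yau theorem which does not require knowing them. The
corrections may be any gauge covariant terms whose integrated traces are
independent of the bundle metric, as holds for every variational correction.
A holomorphic bundle then has a solution to all orders if and only if it is
slope semistable, has locally free graded object, and is polystable for the
corrected slope. Without the trace assumption the solution is still unique,
and strict stability at a finite order guarantees existence whatever the
higher terms are. We also obtain exact solutions when the corrected operator
is defined at finite coupling. Earlier theorems required the equation to be
a moment map polynomial in the curvature.
\end{quotation}

\section{Introduction}

A B-type D-brane filling a large Calabi-Yau manifold is described by a
holomorphic vector bundle. It is BPS when the bundle carries a solution of
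the Hermitian-Yang-Mills (HYM) equation, and the Donaldson-Uhlenbeck-Yau
(DUY) theorem says that this happens exactly for slope polystable
bundles~\cite{Don,UY}. String theory corrects both sides of this statement.
The slope is replaced by the phase of the central charge~\cite{DFR}, and the
supersymmetry condition acquires nonlinear terms~\cite{MMMS} and, in the
heterotic string, a one-loop term~\cite{BHW}.

Zhou~\cite{Z} proposed that high genus F-terms in a constant graviphoton
background add string loop corrections to the central charge, and he wrote
down the resulting slope at large volume. This gives a numerical condition
but no equation. He suggested that a generalized DUY theorem should make the
condition necessary and sufficient for solving the corrected HYM equation.
Both the theorem and the form of the equation were left open.

Such a theorem has since been proved for a class of model equations.
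Following Leung~\cite{L} and Enger and L\"utken~\cite{EL}, Dervan, McCarthy
and Sektnan~\cite{DMS} attached to a polynomial central charge an equation
polynomial in the curvature. For simple bundles with locally free graded
object, they showed that solvability at large volume is equivalent to
asymptotic stability. The closest result to ours is due to
Delloque~\cite{Del}. He proved local existence and uniqueness near a solution
of any polynomial curvature equation with closed coefficients, under a
positivity condition. Both proofs use a moment map and its gradient flow.

The string equation is not in this class. Koerber and Sevrin~\cite{KS} found
that derivatives of the field strength enter at order $\alpha'^3$, so the
corrected equation is no longer a second order elliptic equation for the
bundle metric. Around a slope stable bundle this does no harm, since one can
invert the Laplacian order by order; compare~\cite{WW,NS}. But the loop
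correction to the slope matters precisely on a stability wall, where the
bundle is strictly semistable~\cite{Sh,AGLO}. There the Laplacian has extra
zero modes, and every order of the expansion meets an obstruction.

We will prove the generalized DUY theorem for corrections of any derivative
order. They need not be polynomial, local, elliptic or variational. The only
condition is that their integrated traces over direct summands be independent
of the metric. These traces define the corrected slope, and Theorem~1 shows
that it decides existence to all orders. The theorem also contains two
statements which allow terms violating this condition: solutions are unique,
and a strict inequality at a finite order cannot be overturned at higher
orders. Theorem~2 gives exact solutions at finite coupling. It extends the
existence theorem of~\cite{DMS} to non-polynomial, nonlocal and
non-variational equations. We perturb only the HYM equation on a fixed bundle,
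whereas \cite{Del} also allows other initial equations and varies the bundle.

The reduction to a finite dimensional problem follows~\cite{BS,DMS,Del}, and
the undeformed finite dimensional problem was solved by King~\cite{King}. The
new ingredient is an inequality, Lemma~4, which replaces the convexity
supplied by a moment map and uses only gauge covariance. It also leads to a
bound on the inverse of the linearized equation whose exponent does not depend
on the order of truncation. This is what makes all orders accessible.

The paper is arranged in the following way. In Section~2 we define the
corrected slope, reduce the equation to an effective D-term, and solve a toy
model of a quiver with deformed D-term. In Section~3 we prove the two theorems
and apply them to the loop corrected central charge. We end with a discussion
of what remains open.

\section{Loop corrected D-term}

\subsection{High derivative corrections and the corrected slope}

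Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$,
scaled to unit volume. Let $V$ be a smooth Hermitian bundle of rank $r$. We
write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the $L^2$ product and norm, and
$\|\cdot\|$ for the operator norm of an endomorphism. A unitary connection $A$
is determined by its operator $\db_A$. We write $A+a$ for the connection with
operator $\db_A+a$, and $g\cdot A$ for the one with operator $g\db_Ag^{-1}$. A
holomorphic bundle $E$ is the complex gauge orbit of an integrable connection
$A_E$.

The HYM operator is $M_0(A)=i\Lambda F_A-c$, with $c$ fixed by
$\la M_0,1\ra=0$. By the K\"ahler identities,
\begin{align}\label{M0}
M_0(A+a)=M_0(A)-\db_A^*a-(\db_A^*a)^*+\sum_j[a_j,a_j^*],
\end{align}
where $a_j$ are the components of $a$ in a unitary frame.

By a \emph{correction} we mean a smooth map $P$ from smooth unitary
connections to smooth Hermitian endomorphisms, such that
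$P(u\cdot A)=uP(A)u^{-1}$ for unitary $u$. Any Hermitian polynomial in the
curvature and its covariant derivatives, contracted with background tensors,
is an example. The corrected equation is
\begin{align}\label{eq}
F_A^{0,2}=0,\qquad M_0(A)+\sum_{j\ge1}s^jP_j(A)=0 .
\end{align}
Here $s>0$ parameterizes a limit in which the corrections are switched off.
We subtract from each $P_j$ its mean trace, so that $\la P_j,1\ra=0$. This
lets the constant $c$, which is the phase of the brane, receive corrections.

The trace condition on a correction is the following.
\begin{quote}
\textbf{(T)} If $A$ is integrable and $\pi$ is an $A$-parallel orthogonal
projection, then $\la P(g\cdot A),\pi\ra=\la P(A),\pi\ra$ for every complex
gauge transformation $g$ commuting with $\pi$.
\end{quote}
It is preserved by subtracting the mean trace, and it holds in three
important cases.
\begin{enumerate}
\item $P$ is a polynomial in $F_A$ whose coefficients are closed forms. Then
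$\la P,\pi\ra$ is a characteristic number of $\pi V$.
\item $P$ is a covariant divergence or a commutator of tensors built from the
curvature. These tensors commute with $\pi$, so $\la P,\pi\ra=0$.
\item $P$ is variational. This means that, on each holomorphic bundle, the
one-form $\delta h\mapsto\int\tr(h^{-1}\delta h\,P(h))$ on the space of
Hermitian metrics is closed. The form is invariant under the automorphisms
$e^{\tau\pi}$. By Cartan's formula its contraction with their generator is
constant. At metrics for which $\pi$ is orthogonal, this contraction is
$2\la P,\pi\ra$.
\end{enumerate}

Let $S\subset E$ be a holomorphic subbundle with orthogonal projection $\pi$.
Dropping the off-diagonal block of $A_E$ gives a connection $A'$ on
$S\oplus E/S$. If $P_j$ satisfies (T), the number
$\theta_j(S)=\la P_j(A'),\pi\ra$ depends only on $S\subset E$. We put
\begin{align}
\theta(S)=\sum_{j\ge1}s^j\theta_j(S),\qquad
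\theta^{(N)}(S)=\sum_{j=1}^Ns^j\theta_j(S).
\end{align}
This is the Fayet-Iliopoulos term of $S$, and $\theta(S)/\rk S$ is the
correction to its slope relative to $E$. Power series are ordered by the sign
of their first nonzero coefficient.

A nonzero saturated subsheaf of $E$ is \emph{marginal} if it has the same
slope $\mu$ as $E$. We call $E$ \emph{sufficiently smooth} if it is slope
semistable and has a Jordan-H\"older filtration by subbundles. We call $E$
\emph{$\theta$-polystable} if it is sufficiently smooth and every marginal
subbundle has $\theta(S)\le0$, with equality only when $S$ is a holomorphic
direct summand.

It remains to say what a solution of the formal equation (\ref{eq}) is. A
family $g_t$ of complex gauge transformations, $0<t<t_0$, is \emph{tempered}
if $t^kg_t$ and $t^kg_t^{-1}$ extend smoothly to $t=0$ for some $k$. A
\emph{perturbative solution on $E$} is a family $A_t=g_t\cdot A_E$ such that
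\begin{itemize}
\item $g_t$ is tempered and $A_t$ extends smoothly to $t=0$;
\item for some integer $q\ge1$, equation (\ref{eq}) holds as a Taylor series
in $t$ with $s=t^q$.
\end{itemize}
By Borel's lemma, this amounts to a formal power series solution in $s^{1/q}$
which is isomorphic to $E$ over Laurent series.

\subsection{Effective D-term near a polystable bundle}

Suppose that $E$ is sufficiently smooth, with stable quotients
$Q_1,Q_2,\dots$. By the DUY theorem each $Q_i$ has an HYM connection, unique
up to gauge. Let $A_0$ be their direct sum. After a gauge transformation,
$A_E=A_0+\gamma$ with $\gamma$ strictly upper triangular. Multiplication by
$t^{-i}$ on $Q_i$ is a tempered family which shrinks $\gamma$ to zero.

The next lemma is a converse. Its proof adapts the usual argument that HYM
bundles are semistable. We use the vanishing theorem~\cite{Ko}: on an HYM
bundle of non-positive slope every holomorphic section is parallel, and it is
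zero if the slope is negative.

\begin{lemma}
Let $E$ be a holomorphic bundle and $g_t$ a tempered family. Suppose that
$A_t=g_t\cdot A_E$ extends smoothly to $t=0$, with an HYM limit. Then $E$ is
sufficiently smooth, every marginal subsheaf $S$ is a subbundle, and the
orthogonal projection $\pi_t$ onto $g_tS$ is smooth up to $t=0$. The limit
connection is unitarily gauge equivalent to $A_0$.
\end{lemma}

\begin{proof}
Let $S$ be a saturated subsheaf of rank $p$ with $\mu(S)\ge\mu(E)$, and let
$\iota:\det S\to\Lambda^pE$ be the induced map. Since $g_t$ is tempered,
$(\Lambda^pg_t)\iota=t^k\psi_t$ with $\psi_t$ smooth up to $t=0$ and
$\psi_0\not\equiv0$. The section $\psi_0$ is holomorphic for the limit
connection. Give $\det S$ its HYM metric. The vanishing theorem shows that
$\mu(S)=\mu(E)$ and that $\psi_0$ is parallel, hence nowhere zero.

So $E$ is semistable and $\iota$ is nowhere zero. Being decomposable, $\iota$
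defines a subbundle, which equals $S$ because both are saturated. The
$\psi_t$ are Pl\"ucker coordinates of $g_tS$. Hence $\pi_t$ is smooth up to
$t=0$, and $\pi_0$ is parallel.

Apply this to the terms of a Jordan-H\"older filtration, with projections
$\pi_{i,t}$. The leading coefficient of the map induced by $g_t$ on $Q_i$ is a
nonzero holomorphic map from $Q_i$ to the summand $(\pi_{i,0}-\pi_{i-1,0})V$
of the limit. This summand is semistable, with the same rank and slope as the
stable bundle $Q_i$. The map is therefore an isomorphism, and uniqueness of
HYM connections finishes the proof.
\end{proof}

For the rest of this section $E$ is sufficiently smooth. Write
$E=\bigoplus E_a$ with $E_a$ indecomposable. By Lemma~1 each $E_a$ is
sufficiently smooth. We may therefore choose $\gamma=\bigoplus\gamma_a$ block
diagonal, with block projections $\pi_a$. We may also assume
\begin{align}
\db_0^*\gamma=0 .
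\end{align}
Indeed, let $u$ lie $j$ steps above the diagonal in each block. Conjugation by
$1+u$ changes the $j$-th step of $\gamma$ by $-\db_0u$ and leaves the earlier
steps unchanged. Hodge theory then fixes the steps one at a time.

Let $\fA$ be the finite dimensional $*$-algebra of $A_0$-parallel
endomorphisms. Let $\fh$ be its Hermitian part, $G$ its invertible elements
and $K$ its unitary elements. Let $W$ be the span of $\fA\gamma\fA$. This is a
finite dimensional space of co-closed $(0,1)$-forms, on which $G$ acts by
$g\cdot b=gbg^{-1}$. We write $Y=G\cdot\gamma$, and $\bar Y$ for its closure.
The connections $A_0+b$ with $b\in\bar Y$ are integrable.

From now on projections in $\fA$ are orthogonal. For a projection $\pi$ put
\begin{align}
b^\pi=\pi b(1-\pi)+(1-\pi)b\pi .
\end{align}
We call $\pi$ \emph{invariant} for $b$ if $(1-\pi)b\pi=0$. In that case
$b-b^\pi=\lim_{\tau\to\infty}e^{-\tau\pi}\cdot b$. Every $b\in\bar Y$ is
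nilpotent: there are projections $0=f_0\le\dots\le f_r=1$ in $\fA$ with
$bf_k=f_{k-1}bf_k$. This holds on $Y$, and it passes to the closure because
the set of such chains is compact.

The following facts are of the type established in~\cite{BS}. Fix $k\ge1$ and
$0<\alpha<1$.

\begin{lemma}
\textup{(i)} For $b\in Y$, the marginal subbundles of $A_0+b$ are exactly the
images of the nonzero invariant projections of $b$.

\textup{(ii)} Every connection $A$ on $E$ which is $C^{k,\alpha}$-close to
$A_0$ can be written as $u\cdot e^\sigma\cdot(A_0+b)$, with $u$ unitary,
$\sigma$ Hermitian and orthogonal to $\fh$, and $b\in Y$. The data
$u,\sigma,b$ depend smoothly on $A$ and tend to $1,0,0$ as $A\to A_0$.
\end{lemma}

\begin{proof}
Let $A_0'$ be another HYM connection of the same slope, and let $b,b'$ be
co-closed and uniformly small. We claim that a holomorphic map $v$ from
$A_0'+b'$ to $A_0+b$ is parallel for $A_0',A_0$. Write $v=v_0+v_1$, with $v_0$
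parallel and $v_1$ orthogonal to the parallel maps. Then $\db v_1=vb'-bv$.
The form $v_0b'-bv_0$ is co-closed, so pairing with $\db v_1$ gives
\begin{align*}
|\db v_1|\le(\sup|b|+\sup|b'|)\,|v_1| .
\end{align*}
The kernel of $\db$ consists of the parallel maps, so $|v_1|\le C|\db v_1|$.
Hence $v_1=0$.

For (i), an invariant projection clearly defines a marginal subbundle.
Conversely, a marginal subbundle is sufficiently smooth by Lemma~1, so it has
the form $A_0'+\gamma'$ with $\gamma'$ co-closed. Shrink $\gamma$ and
$\gamma'$, apply the claim to the inclusion, and transport the result by $G$.

For (ii), the implicit function theorem gives $g$ near $1$ with
$A=g\cdot(A_0+b)$ and $\db_0^*b=0$. Factor $g=ue^\sigma e^\xi$ with
$\xi\in\fh$, and absorb $e^\xi$ into $b$. The claim, applied to an isomorphism
with $A_0+\gamma$ after shrinking $\gamma$, gives $b\in Y$.
\end{proof}

We now integrate out the massive modes. Let $\Pi$ be the orthogonal projection
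onto $\fh$. For an operator $M$ and $b\in W$, we solve the first of the
following equations for Hermitian $\sigma\perp\fh$, and define $m$ by the
second:
\begin{align}\label{red}
(1-\Pi)M\big(e^\sigma\cdot(A_0+b)\big)=0,\qquad
m(b)=\Pi M\big(e^\sigma\cdot(A_0+b)\big).
\end{align}
Take first $M=M_0$. By (\ref{M0}) the first equation linearizes to
$d_0^*d_0\sigma=0$, with no term linear in $b$. The operator $d_0^*d_0$ is
invertible on $\fh^\perp$. Hence $\sigma=O(|b|^2)$ and
\begin{align}\label{Phi}
m(b)=\Phi(b)+O(|b|^3),\qquad \la\Phi(b),\xi\ra=\la[\xi,b],b\ra
\quad(\xi\in\fh).
\end{align}
Thus $\Phi$ is the usual quiver D-term.

For the series in (\ref{eq}), equation (\ref{red}) is solved recursively. This
gives unique formal power series $\sigma(b,s)$ and $m(b,s)$. Let $\sigma_N$ be
the truncation of $\sigma$ at total degree $N\ge2$, and put
\begin{align}\label{mN}
m_N(b,s)=\Pi\Big(M_0+\sum_{j\le N}s^jP_j\Big)
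\big(e^{\sigma_N(b,s)}\cdot(A_0+b)\big).
\end{align}
This is a smooth function whose Taylor series agrees with $m$ through degree
$N$. By (\ref{Phi}), the second derivative of $m_N-\Phi$ in $b$ is
$O(|b|+s)$. Uniqueness of $\sigma$ makes all these maps $K$-equivariant. In
particular, if $b$ commutes with a projection $\pi\in\fA$, then so do $\sigma$
and $m$, as one sees by conjugating with $2\pi-1$.

\begin{lemma}
Let $P$ satisfy \textup{(T)}. If $b\in\bar Y$ and $\sigma$ both commute with a
projection $\pi\in\fA$, then
$\la P(e^\sigma\cdot(A_0+b)),\pi\ra=\la P(A_0),\pi\ra$.
\end{lemma}

\begin{proof}
By (T) we may take $\sigma=0$. If $f_k$ is a chain for $b$, so is the chain of
projections onto $\pi f_kV\oplus(1-\pi)f_kV$. Scaling along this second chain
shrinks $b$ to zero by elements of $G$ commuting with $\pi$. The result
follows from (T) and continuity.
\end{proof}

We write $\theta_j$ also for $\Pi P_j(A_0)\in\fh$, which is central by gauge
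covariance. Suppose that $P_j$ satisfies (T), and let $S$ correspond to an
invariant projection $\pi$ of $b\in Y$. Lemma~3, applied to $b-b^\pi$, shows
that $\theta_j(S)=\la\theta_j,\pi\ra$. This depends only on the
$K$-conjugacy class of $\pi$, so $\theta(S)$ takes finitely many values.

\subsection{Toy model: a quiver with deformed D-term}

We now consider an equivariant deformation of $\Phi$ on its own. In this
subsection $\fA$ may be replaced by any unital $*$-subalgebra containing a
nilpotent chain for $\gamma$, with $W,G,K,Y$ changed accordingly. Let
$B=\{|b|<\rho\}\subset W$. Let $m=\Phi+R:B\to\fh$ be $K$-equivariant and of
class $C^2$, with
\begin{align}\label{small}
|\la D^2R(b)(v,w),\eta\ra|\le r^{-1}\|\eta\|\,|v|\,|w|
\qquad(b\in B,\ \eta\in\fh).
\end{align}
We do not assume that $m$ is a moment map.

For $\xi\in\fh$ write $\xi=\sum_{i=1}^px_ie_i$, where $x_1>\dots>x_p$ and the
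$e_i$ are the spectral projections. Put
\begin{align*}
b_{ij}=e_ibe_j,\qquad \varpi_k=e_1+\dots+e_k,\qquad
\eta_\xi=\sum_{k<p}\varpi_k .
\end{align*}
The element $\eta_\xi$ records the order of the eigenvalues of $\xi$ but not
their size, and $\|\eta_\xi\|<r$. It is the right element to test the equation
against.

\begin{lemma}
Let $b\in B$.

\textup{(i)} If $\pi$ is invariant for $b$, then
$\la m(b),\pi\ra\ge\la m(b-b^\pi),\pi\ra+\tfrac12|b^\pi|^2$.

\textup{(ii)} For every $\xi\in\fh$,
\begin{align}\label{mono}
\la Dm(b)[\xi,b],\eta_\xi\ra\ge\sum_{i,j}|x_i-x_j|\,|b_{ij}|^2 .
\end{align}

\textup{(iii)} If $b'\in B$ lies in the $G$-orbit of $b$, then
\begin{align}\label{holder}
\dist(K\cdot b,K\cdot b')^2\le2r^{3/2}\big(|m(b)|+|m(b')|\big).
\end{align}
\end{lemma}

\begin{proof}
Let $\pi$ be any projection and let $\eta\in\fh$ commute with it. The function
$f=\la R,\eta\ra$ is invariant under $2\pi-1$, which reverses the sign of
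$b^\pi$. So $Df(b-b^\pi)$ vanishes on off-diagonal vectors. The vector
$[\pi,b]$ is off-diagonal and has norm $|b^\pi|$. Taylor's formula and
(\ref{small}) give
\begin{align}\label{even}
|f(b)-f(b-b^\pi)|\le\frac{\|\eta\|}{2r}|b^\pi|^2,\qquad
|Df(b)[\pi,b]|\le\frac{\|\eta\|}{r}|b^\pi|^2 .
\end{align}
If $\pi$ is invariant, then $\la\Phi(b),\pi\ra=|b^\pi|^2$ and
$\la\Phi(b-b^\pi),\pi\ra=0$. This proves (i).

For (ii), write $\xi=x_p+\sum_{k<p}(x_k-x_{k+1})\varpi_k$. Each $\varpi_k$
commutes with $\eta_\xi$, so (\ref{even}) gives
\begin{align*}
|\la DR(b)[\xi,b],\eta_\xi\ra|
\le\sum_{k<p}(x_k-x_{k+1})|b^{\varpi_k}|^2
=\sum_{i,j}|x_i-x_j|\,|b_{ij}|^2 .
\end{align*}
On the other hand $\la\Phi(b),\eta_\xi\ra=\sum(j-i)|b_{ij}|^2$, and therefore
\begin{align*}
\la D\Phi(b)[\xi,b],\eta_\xi\ra=2\sum_{i,j}(j-i)(x_i-x_j)|b_{ij}|^2
\ge2\sum_{i,j}|x_i-x_j|\,|b_{ij}|^2 .
\end{align*}
Adding the two contributions proves (\ref{mono}).

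For (iii), polar decomposition and equivariance let us assume
$b'=e^\xi\cdot b$. The path $e^{\tau\xi}\cdot b$, $0\le\tau\le1$, stays in $B$
because its squared norm is convex. Along it, $b_{ij}$ is multiplied by
$e^{\tau(x_i-x_j)}$. Integrating (\ref{mono}) gives
\begin{align*}
\la m(b')-m(b),\eta_\xi\ra
\ge\tfrac12\sum_{i,j}\big|\,|b'_{ij}|^2-|b_{ij}|^2\big|
\ge\tfrac12|b'-b|^2 .
\end{align*}
Finally $|\eta_\xi|\le r^{3/2}$.
\end{proof}

For existence, assume that $\fA=\bigoplus\fA_a$, where $\fA_a$ has unit
$\pi_a$ and $\gamma=\bigoplus\gamma_a$. Let $\fp\subset\fh$ be the orthogonal
complement of the $\pi_a$, and define
\begin{align*}
\ell(b)=\min\{\,|[\xi,b]|:\ \xi\in\fp,\ |\xi|=1\,\}.
\end{align*}
Since $|x_i-x_j|\le2|\xi|$, inequality (\ref{mono}) implies
\begin{align}\label{inv}
|Dm(b)[\xi,b]|\ge\frac{\ell(b)^2}{2r^{3/2}}\,|\xi|\qquad(\xi\in\fp).
\end{align}

\begin{proposition}
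Let $\theta\in\fh$ be central with $\la\theta,\pi_a\ra=0$ for all $a$. Let
$\Gamma>0$ and $0\le\epsilon\le\Gamma/2$, and assume the following.
\begin{itemize}
\item[\textup{(A)}] Every invariant projection $\pi\in\fA_a$ of $\gamma_a$,
other than $0$ and $\pi_a$, has $\la\theta,\pi\ra\le-\Gamma$.
\item[\textup{(B)}] For $b\in\bar Y\cap B$ we have $m(b)\in\fp$, and
$|\la m(b)-\theta,\pi\ra|\le\epsilon$ for each projection $\pi$ commuting
with $b$.
\item[\textup{(C)}] The number $\rho_*^2=2r(\sqrt r\,|\theta|+\epsilon)$ is
less than $\rho^2/4$.
\end{itemize}
Then $m$ has a zero $b\in Y$ with $|b|\le\rho_*$. Moreover $\ell>0$ on $Y$,
and $|m|\ge\Gamma/(2\sqrt r)$ on $(\bar Y\setminus Y)\cap B$.
\end{proposition}

\begin{proof}
Let $b\in\bar Y\cap B$ and let $\pi$ be invariant for $b$. Since
$b-b^\pi\in\bar Y\cap B$, Lemma~4(i) and (B) give
\begin{align}\label{sub}
\la m(b),\pi\ra\ge\la\theta,\pi\ra-\epsilon+\tfrac12|b^\pi|^2 .
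\end{align}
For a nilpotent chain we have $\sum_k|b^{f_k}|^2\ge|b|^2$. Summing (\ref{sub})
over the chain shows that every zero of $m$ in $\bar Y\cap B$ has
$|b|\le\rho_*$.

Next suppose that $v\in\fA_a$ is nonzero and not invertible, and that
$v\gamma_a=b_av$. The projection $\pi'$ onto the kernel of $v$ in $\pi_aV$ is
invariant for $\gamma_a$. The projection $\pi$ onto the image of $v$ is
invariant for $b_a$, and it is unitarily conjugate in $\fA_a$ to
$\pi_a-\pi'$. By (A),
\begin{align}\label{im}
\la\theta,\pi\ra=-\la\theta,\pi'\ra\ge\Gamma .
\end{align}
For $b_a=\gamma_a$ this contradicts (A). Hence the commutant of $\gamma_a$ in
$\fA_a$ consists of scalars, and $\ell>0$ on $Y$.

Now let $b\in(\bar Y\setminus Y)\cap B$. For some $a$, the block
$b_a=\lim g_j\cdot\gamma_a$ is not in the orbit of $\gamma_a$. A subsequence of
$g_j/|g_j|$ converges to an element $v$ as above. Then (\ref{sub}) and
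(\ref{im}) give $\la m(b),\pi\ra\ge\Gamma/2$, so
$|m(b)|\ge\Gamma/(2\sqrt r)$.

Finally consider $m_\tau=\Phi+\theta+\tau(R-\theta)$ for $0\le\tau\le1$. Each
$m_\tau$ satisfies the same hypotheses. Let $I$ be the set of $\tau$ for which
$m_\tau$ has a zero in $Y\cap B$. The two bounds just proved show that $I$ is
closed. At a zero $b$, the map $\xi\mapsto m_\tau(e^\xi\cdot b)$ from $\fp$ to
$\fp$ has invertible derivative by (\ref{inv}). So $I$ is open.

King's theorem states that the orbit of a direct sum of $\theta$-stable quiver
representations contains a zero of $\Phi+\theta$; see~\cite{King}, and
\cite[\S3.2]{Ba} for real $\theta$. Here $W$ is a space of quiver
representations, with one vertex for each simple factor of $\fA$, and (A) is
the stability of $\gamma_a$. The zero lies in $B$, because for $m_0$ the bound
$|b|\le\rho_*$ holds on all of $\bar Y$. Thus $0\in I$, and hence $1\in I$.
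\end{proof}

\section{Deformed $\Pi$-stability condition and HYM equation}

\subsection{Solutions to all orders}

\begin{theorem}
Let $E$ be a holomorphic vector bundle on a compact K\"ahler manifold, and
consider equation \textup{(\ref{eq})}.
\begin{itemize}
\item[\textup{(a)}] For arbitrary corrections $P_j$, a perturbative solution
can exist only if $E$ is sufficiently smooth. Any two perturbative solutions
on $E$ agree up to unitary gauge transformations, with an error $O(s^\infty)$
in every $C^k$ norm.
\item[\textup{(b)}] If every $P_j$ satisfies \textup{(T)}, a perturbative
solution exists if and only if $E$ is $\theta$-polystable.
\item[\textup{(c)}] Let $P_1,\dots,P_{N_0}$ satisfy \textup{(T)}, and let the
remaining corrections be arbitrary. If $\theta^{(N_0)}(S)>0$ for some marginal
subbundle, there is no perturbative solution. If $E$ is sufficiently smooth
and $\theta^{(N_0)}(S)<0$ for every marginal subbundle $S\ne E$, there is one.
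\end{itemize}
\end{theorem}

\paragraph{Necessity.}
Let $A_t=g_t\cdot A_E$ be a perturbative solution. Its limit is HYM, so $E$ is
sufficiently smooth by Lemma~1. Let $S$ be a marginal subbundle. With respect
to $\pi_t$, write $A_t=A_t'+\beta_t$, where $A'_t$ is block diagonal and
$\beta_t$ is the upper off-diagonal block. Both are smooth up to $t=0$.

Since $\mu(S)=\mu(E)$, formula (\ref{M0}) gives
$\la M_0(A_t),\pi_t\ra=|\beta_t|^2$. Suppose first that
$\beta_t=t^k\tilde\beta_t$ with $\tilde\beta_0\not\equiv0$. The smooth function
$\la P_j(A_t'+x\tilde\beta_t),\pi_t\ra$ is even in $x$, by covariance under
$2\pi_t-1$. So replacing $A_t$ by $A_t'$ changes $\la P_j,\pi_t\ra$ by
$O(t^{2k})=O(|\beta_t|^2)$. If instead $\beta_t=O(t^\infty)$, the change is
$O(t^\infty)$. In either case, when $P_1,\dots,P_N$ satisfy (T), pairing the
equation with $\pi_t$ gives
\begin{align}\label{nec}
\theta^{(N)}(S)+|\beta_t|^2\big(1+O(s)\big)=O(s^{N+1}).
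\end{align}
Therefore $\theta^{(N)}(S)\le0$. This proves the first assertion of (c), and
the inequality $\theta(S)\le0$ in (b).

If $\theta(S)=0$, then (\ref{nec}) for all $N$ gives $\beta_t=O(t^\infty)$.
The endomorphism $g_t^{-1}\pi_tg_t$ projects $E$ onto $S$. It has a Laurent
expansion in $t$, and its $\db_E$ derivative is $O(t^\infty)$. Its coefficient
of $t^0$ is therefore a holomorphic projection onto $S$. So $S$ is a direct
summand.

\paragraph{Existence.}
Assume first that $E$ is $\theta$-polystable as in (b). The series
$\theta(E_a)$ are non-positive and sum to zero, so they all vanish. A proper
marginal subbundle of $E_a$ is not a direct summand, so it has $\theta(S)<0$.
Only finitely many series occur. Hence there is $N_0$ such that these strict
inequalities already hold for $\theta^{(N_0)}$. Under the last hypothesis of
(c), the same inequalities hold and there is only one block $E_a$.

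Replace $\fA$ by the subalgebra commuting with all $\pi_a$, and $W$ by the
corresponding subspace. By equivariance $m$ and $m_N$ map the new $W$ into the
new $\fh$. If $\gamma=0$ then $\fp=0$ and $b=0$ is a solution, so assume
$\gamma\ne0$.

Fix $N\ge\max(N_0,2)$. On a small ball, and for small $s$, the map
$m_N(\cdot,s)$ satisfies (\ref{small}). By Lemma~3 it satisfies the hypotheses
of Proposition~1 with
\begin{align*}
\theta=\sum_{j\le N_0}s^j\theta_j,\qquad \Gamma=c_0s^{N_0},\qquad
\epsilon=O(s^{N_0+1}),
\end{align*}
for some $c_0>0$. The condition $m_N(b)\in\fp$ follows from $\theta(E_a)=0$ in
case (b), and from $\la P_j,1\ra=0$ in case (c). We obtain a zero
$b_N(s)\in Y$ with $|b_N(s)|^2=O(s)$. Since $m_N$ is Lipschitz, the lower
bound on $\bar Y\setminus Y$ gives
\begin{align}\label{far}
\dist\big(b_N(s),\bar Y\setminus Y\big)\ge s^{N_0+1}
\end{align}
for small $s$.

We now use two standard facts about semialgebraic sets~\cite{BCR}. The first
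is the \L ojasiewicz inequality. If $f_1,f_2$ are continuous semialgebraic
functions on a compact semialgebraic set, and $f_2$ vanishes wherever $f_1$
does, then $|f_2|^d\le C|f_1|$ for some $d$ and $C$. Apply it to $f_1=\ell$
and $f_2=\dist(\cdot,\bar Y\setminus Y)$ on $\bar Y\cap\{|b|\le1\}$. With
(\ref{far}), it yields an integer $w$, \emph{independent of $N$}, such that
$\ell(b_N(s))\ge s^w$ for small $s$. From now on fix $N>8w$.

The second fact is that a semialgebraic subset of $(0,s_0)\times\mathbb R^d$
which meets every fibre has a section given, near $s=0$, by a convergent
Laurent series in some $t=s^{1/q}$. Let $m^{[N]}$ be the Taylor polynomial of
$m$ of degree $N$. At $b_N(s)$ it is $O(s^{(N+1)/2})$. So for each small $s$
there is $g\in G$ with
\begin{align*}
|g\cdot\gamma|^2\le Cs,\qquad \ell(g\cdot\gamma)\ge s^w,\qquad
|m^{[N]}(g\cdot\gamma,s)|\le s^{N/2}.
\end{align*}
These conditions are semialgebraic. Choose a section $g(t)$ and put
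$b(t)=g(t)\cdot\gamma$. This is a power series in $t$ of size $O(s^{1/2})$.

It remains to correct $b(t)$ to all orders. Consider the formal power series
in $(\xi,t)$
\begin{align*}
\mathcal F(\xi)=m\big(e^\xi\cdot b(t),t^q\big),\qquad\xi\in\fp .
\end{align*}
Its coefficients lie in $\fp$, because each $m_{N'}$ maps $Y$ into $\fp$. We
have $\mathcal F(0)=O(s^{N/2})$. The derivative $L=D\mathcal F(0)$ agrees
modulo $s^{N/2}$ with $\xi\mapsto Dm_N(b(t),s)[\xi,b(t)]$. By (\ref{inv}) the
latter has an inverse of size $O(s^{-2w})$. So $L^{-1}$ exists and has a pole
of order at most $2w$ in $s$.

Write $\mathcal F(\xi)=\mathcal F(0)+L\xi+\mathcal Q(\xi)$, with $\mathcal Q$
at least quadratic in $\xi$. Since $N/2>4w$, the map
\begin{align*}
\xi\longmapsto-L^{-1}\big(\mathcal F(0)+\mathcal Q(\xi)\big)
\end{align*}
preserves the set of series in $\fp[[t]]$ of order greater than $2w$ in $s$.
On this set it strictly raises the order of differences. Its iterates converge
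to a series $\xi(t)$ with $\mathcal F(\xi(t))=0$.

Put $\hat b=e^{\xi}\cdot b(t)$. By (\ref{red}), the formal connection
$e^{\sigma(\hat b,s)}\cdot(A_0+\hat b)$ solves (\ref{eq}). It is obtained from
$A_E$ by the invertible Laurent series $e^{\sigma(\hat b,s)}e^{\xi}g(t)$.
Borel's lemma turns this series into a tempered family. This completes (b)
and (c).

\paragraph{Uniqueness.}
Here we use the full algebra $\fA$, and we do not use (T). Take two
perturbative solutions, with a common $q$. By Lemma~1 we may assume that both
tend to $A_0$. Apply Lemma~2(ii), for each $k$, to write them in terms of
$(\sigma_t,b_t)$ and $(\sigma'_t,b'_t)$, with $b_t,b_t'\in Y$.

Their Taylor series solve (\ref{red}). Hence $\sigma_t=\sigma(b_t,s)$ and
$m(b_t,s)=0$ as series in $t$, and likewise for the second solution. It
follows that $m_N(b_t,s)$ and $m_N(b'_t,s)$ are $O(t^{N+1})$. Inequality
(\ref{holder}) for $m_N$ gives
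\begin{align*}
\dist(K\cdot b_t,K\cdot b_t')=O(t^{(N+1)/2})
\end{align*}
for every $N$. Since $\sigma_N$ is $K$-equivariant, the two connections agree
to all orders up to unitary gauge transformations. This proves (a). \qed

\subsection{Solutions at finite coupling}

When the corrected operator does not lose derivatives, no expansion is needed.
Let $E$ be sufficiently smooth, and fix a $C^{k,\alpha}$ ball $U$ about $A_0$.
Consider a gauge covariant $C^2$ map $M$ with values in $C^{k-1,\alpha}$
Hermitian endomorphisms, defined on a unitarily invariant open set containing
$U$. Assume $\la M,1\ra=0$. Condition (T) is now required within this domain,
and it defines real numbers $\theta(S)$ for marginal $S$ by evaluating $M$
itself.

\begin{theorem}
There are $\rho_1,\epsilon_0,C>0$, depending only on $E$ and $U$, such that
the following holds whenever
$\epsilon_M=\|M-M_0\|_{C^2(U)}\le\epsilon_0$.

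Up to unitary gauge transformations, $M(A)=0$ has at most one solution on $E$
within distance $\rho_1$ of $A_0$. If $M$ satisfies \textup{(T)}, such a
solution exists if and only if $E$ is $\theta$-polystable. It can then be
chosen within distance $C\epsilon_M^{1/2}$ of $A_0$.
\end{theorem}

\begin{proof}
The implicit function theorem solves the first equation in (\ref{red}),
uniquely among small $\sigma$, for $b$ in a fixed ball of radius $\rho$. The
resulting $\sigma$ and $m$ differ from those of $M_0$ by $O(\epsilon_M)$ in
$C^2$. By (\ref{Phi}) we have $D^2(m-\Phi)=O(\rho+\epsilon_M)$. Choose $\rho$
and then $\epsilon_0$ so that (\ref{small}) holds.

For small $\rho_1$, Lemma~2(ii) shows that every solution within distance
$\rho_1$ comes from a zero $b\in Y\cap B$ of $m$. Uniqueness follows from
(\ref{holder}).

Now assume (T), and put $\theta=\Pi M(A_0)$. If a zero $b$ exists, Lemmas~2(i),
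3 and~4(i) give $\theta(S)\le-\frac12|b^\pi|^2$ for every marginal subbundle
$S$, with projection $\pi$. Equality $\theta(S)=0$ forces $b^\pi=0$, so that
$S$ is a direct summand.

Conversely, let $E$ be $\theta$-polystable. Pass to the block diagonal
subalgebra as in the proof of Theorem~1. Proposition~1 applies with
$\epsilon=0$ and $|\theta|=O(\epsilon_M)$. It gives a zero with
$|b|^2=O(\epsilon_M)$, and hence $\sigma=O(\epsilon_M)$. After decreasing
$\epsilon_0$, this solution lies within distance $\rho_1$.
\end{proof}

The constants do not depend on how close $\theta$ is to a wall. The theorem
therefore also detects stability that is decided by exponentially small terms.

Several consequences for D-branes follow.
\begin{enumerate}
\item
Let $X$ be a Calabi-Yau threefold with K\"ahler class $J=\omega/s$, and take
\begin{align}
Z(S)=\int_Xe^{-iJ}\ch(S)\big(1+\kappa\,c_2(X)\big)
=is^{-3}a(S)-s^{-2}d(S),
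\end{align}
where
\begin{align*}
a(S)&=\int_X\Big[\tfrac16\rk(S)\,\omega^3
-s^2\omega\big(\ch_2(S)+\kappa\rk(S)\,c_2(X)\big)\Big],\\
d(S)&=\int_X\Big[\tfrac12\omega^2c_1(S)
-s^2\big(\ch_3(S)+\kappa\,c_1(S)c_2(X)\big)\Big].
\end{align*}
The value $\kappa=1/24$ is the $\sqrt{\hat A}$ correction. The value
$\kappa=-\lambda^2/24$ gives the combination
$J^2c_1+\frac{\lambda^2}{12}c_1c_2(X)$ of~\cite{Z}, where $\lambda^2$ is the
squared graviphoton field strength. The $\ch_3$ term has the opposite sign
in~\cite{Z}; the theorems allow either sign.

Replacing $\ch$ by $e^{iF/2\pi}$ and $c_2(X)$ by a closed form gives the
polynomial equation of~\cite{DMS}. It has the form (\ref{eq}), with
\begin{align}
\theta(S)=2\pi\Big(d(S)-a(S)\frac{d(E)}{a(E)}\Big)
\end{align}
for marginal $S$. This has the sign of $\arg Z(S)-\arg Z(E)$. Now add any
series of covariant divergences, commutators, and Euler-Lagrange operators of
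automorphism invariant functionals of the metric. None of them changes
$\theta$. By Theorem~1(b), every such equation has a perturbative solution
exactly when $E$ is sufficiently smooth and $\Pi$-polystable with respect to
its marginal subbundles.

\item
Suppose further that $E$ is sufficiently smooth of slope zero, and put
\begin{align*}
\nu(S)=\frac1{\rk S}\int_X\big(\ch_3(S)+\kappa\,c_1(S)c_2(X)\big).
\end{align*}
Then $\theta^{(2)}(S)=2\pi s^2\rk(S)\,(\nu(E)-\nu(S))$. Add completely
arbitrary corrections at order $s^3$ and beyond, which is where the derivative
terms of~\cite{KS} begin. By Theorem~1(c), a solution exists if
$\nu(S)>\nu(E)$ for all proper marginal $S$. There is none if
$\nu(S)<\nu(E)$ for one of them. Except in the case of a tie, the unknown
terms cannot change the answer.

\item
The loop term alone can decide existence. Let $X$ be a smooth hypersurface of
degree $(2,2,2,2)$ in $(\mathbb P^1)^4$, with hyperplane classes $H_i$. We have
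$H_i^2=0$, $H_iH_jH_k=2$ for distinct indices, and $c_2(X)H_i=24$. Take
$L=\mathcal O(2,-1,0,0)$ and $\omega$ proportional to $(5,2,2,2)$. Then
\begin{align*}
\omega^2c_1(L)=0,\qquad c_1(L)^3=0,\qquad c_2(X)c_1(L)=24 .
\end{align*}
The Koszul sequence gives $h^1(L^2)=5$, so there is a non-split extension
$0\to L\to E\to L^{-1}\to0$. Its only proper marginal subsheaf is $L$, with
$\nu(L)=24\kappa$, while $\nu(E)=0$.

For $\kappa=0$ we have $\theta(L)=0$ identically, and the equations of item~1
have no perturbative solution. For $\kappa>0$ a solution exists, and for
$\kappa<0$ none exists, whatever is added from order $s^3$ on.
\end{enumerate}

\section{Conclusions and discussions}

We have proved a DUY theorem for the corrected HYM equation without specifying
the corrections. Under the trace condition, existence to all orders is decided
by the Fayet-Iliopoulos terms of the marginal subbundles. This establishes, in
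perturbation theory, the correspondence suggested in~\cite{Z}, with one
necessary addition: the graded object of the bundle must be locally free.
Uniqueness needs nothing beyond gauge covariance.

Three questions remain. First, we have not computed the corrections in string
theory. That their integrated traces are given by the phase of the exact
central charge is a physical input. The theorem shows that these traces are
the only part of the equation one needs to compute.

Second, if (T) fails at some order and the lower orders leave a tie, we know
that a solution is unique but have no criterion for its existence. The
Fayet-Iliopoulos terms then depend on the charged fields, and there may be no
numerical criterion.

Finally, our solutions have bounded curvature as $s\to0$. We say nothing about
solutions whose curvature concentrates, or about A-type branes. It would be
interesting to know whether an inequality like (\ref{mono}) also controls the
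recombination of loop corrected special Lagrangian submanifolds.

\end{document}
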